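\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{\bf Example}[section]
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title[Convexity for non-monotone nonlocal equations]{Convexity and quasiconvexity preserving properties for non-monotone nonlocal evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fronts whose normal velocity depends on position, time, normal, curvature and the enclosed set, with no monotonicity in the set. Under mild structure conditions we prove that convexity is preserved if and only if the velocity is concave along every segment in the boundary of a convex body. In that case a weak solution starting from a convex body does not fatten and is unique up to its extinction time. It follows that continuous viscosity solutions of the corresponding level set equations preserve quasiconvexity, although no comparison principle is available. For velocities given by a convolution we determine all smooth kernels that preserve convexity.
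\end{abstract}

\section{Introduction}

We study bounded sets $\Omega_t\subset\R^n$, $n\ge2$, that move by the nonlocal law
\begin{equation}\label{front}
V=G(x,t,\nu,A,\Omega_t)\quad\text{on }\partial\Omega_t,
\end{equation}
together with level set equations of the form
\begin{equation}\label{level}
u_t+\mu(u)+|\nabla u|\,H\big(x,t,u,\nu_u,A_u,\{u(\cdot,t)<u(x,t)\}\big)=0\quad\text{in }\R^n\times(0,T).
\end{equation}
Here $V$ is the outward normal velocity, $\nu$ is the outward unit normal, and $A$ is the second fundamental form. We regard $A$ as a quadratic form $v\mapsto A(v)$ on $\nu^\perp$, with $A=I/r$ on a sphere of radius $r$. For a function $\varphi$ with $\nabla\varphi\ne0$ we write
\[
\nu_\varphi=\frac{\nabla\varphi}{|\nabla\varphi|},\qquad
A_\varphi=\frac{\nabla^2\varphi|_{\nu_\varphi^\perp}}{|\nabla\varphi|},\qquad
V_\varphi=-\frac{\varphi_t}{|\nabla\varphi|}.
\]
The Lebesgue measure is denoted by $m$. A convex body is a compact convex set with nonempty interior.

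Our aim is to decide when these equations preserve convexity if the velocity is not monotone in the set. Two standard examples are
\begin{equation}\label{models}
V=\beta(m(\Omega_t))-\tr A\qquad\text{and}\qquad V=J*\one_{\Omega_t}+c(t).
\end{equation}
The first, with $\beta$ decreasing, is a singular limit of nonlocal reaction diffusion equations \cite{CHL, KK}. The second, with $J$ changing sign, models dislocation lines \cite{ACM, BL}. In both cases ordered sets need not stay ordered. Weak solutions exist globally \cite{BCLM1}. Uniqueness has been proved under additional restrictions, such as a sign on the velocity of a first order equation \cite{ACM, BL, BCLM2}, a short time interval \cite{BLM}, or a reflection property of the initial set \cite{KK}.

For local equations, the preservation of convexity of viscosity solutions goes back to \cite{GGIS}. It was extended to monotone nonlocal fronts by Cardaliaguet \cite{C} and to fractional curvature flows in \cite{CNR}. Kagaya, Liu and Mitake \cite{KLM} proved that quasiconvexity is preserved by a class of monotone nonlocal parabolic equations in which the sublevel sets enter through their intersection with a compact set. They asked whether a similar result holds without monotonicity, and pointed to the case without the compact cutoff as a further difficulty. Non-monotone results are known for particular laws, notably volume preserving flows \cite{BCCN}. We give a criterion for general $G$ that is both necessary and sufficient.

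We now list the assumptions. The last argument of $G$ ranges over bounded measurable sets $E$, with the distance $m(E\triangle E')$. For each $R>0$ the following are required for $|x|\le R$, $0\le t\le R$ and $E\subset B_R$, with constants that may depend on $R$.
\begin{enumerate}
\item[(G1)] $G$ is continuous, $G(x,t,\nu,0,E)$ is bounded, and $G$ is nonincreasing in $A$. There is a modulus $\omega$ such that
\[
|G(x,t,\nu,A,E)-G(x,t,\nu,A',E)|\le\omega(|A-A'|).
\]
\item[(G2)] There is $L>0$ such that
\[
|G(x,t,\nu,A,E)-G(x',t,\nu,A,E')|\le L\big(|x-x'|+m(E\triangle E')\big).
\]
\item[(G3)] For each $\rho\in(0,1]$ there is $N\ge2$ such that
\[
G(x,t,\nu,X,E)\ge(1-\delta)G(x,t,\nu,A,E)-N\delta
\]
whenever $0<\delta\le1/N$ and
\begin{equation}\label{mink}
X\big((1-\delta)v+\delta w\big)\le(1-\delta)A(v)+\frac{\delta}{\rho}|w|^2\quad\text{for all }v,w\in\nu^\perp.
\end{equation}
\end{enumerate}
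Condition (G3) concerns only the dependence on curvature. It holds if $G$ is concave in $A$, in particular for first order laws and for anisotropic mean curvature. It also holds for all uniformly elliptic laws and for Lipschitz curvature functions of degree one; see Section \ref{sec:g3}. The condition that decides convexity is the following.
\begin{enumerate}
\item[(G4)] Let $K$ be a convex body and let $S\subset\partial K$ be a segment near which $\partial K$ is of class $C^2$. Then for every $t\ge0$ the function
\[
x\mapsto G\big(x,t,\nu_K(x),A_K(x),K\big)
\]
is concave on $S$, where $\nu_K$ and $A_K$ are the normal and the second fundamental form of $\partial K$.
\end{enumerate}

A weak solution of \eqref{front} is a pair $(O,C)$ of an open set and a closed set in space-time with $O\subset C$; see Definition \ref{def:weak}. The time slices $O_t$ and $C_t$ are the inner and outer positions of the moving set, so fattening is allowed. The extinction time $T_*$ is the first time at which $O_t$ is empty. Our main result is as follows.

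\begin{thm}[Convexity preserving property]\label{thm:main}
Assume {\rm(G1)--(G3)}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $G$ satisfies {\rm(G4)}.
\item[(ii)] For every weak solution starting from a convex body at a time $t_0\ge0$, and every $t\in[t_0,T_*)$, the set $C_t$ is a convex body and $O_t=\intr C_t$.
\item[(iii)] For every convex body $K$ and every $t_0\ge0$ there is a weak solution starting from $K$ at time $t_0$ such that $C_t$ is convex for $t$ close to $t_0$.
\end{enumerate}
If they hold, then any two weak solutions on $[t_0,T)$ starting from the same convex body have the same extinction time and coincide before it.
\end{thm}

Weak solutions always exist (Proposition \ref{prop:exist}). Thus under (G4) the problem is well posed for convex data up to extinction or blow-up. Neither the sign of the velocity nor the length of the time interval is restricted.

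For \eqref{level} we take $\mu\in C^2(\R)$ Lipschitz and $H=H(x,t,r,\nu,A,E)$ continuous. Conditions on $H$ are understood to hold locally uniformly in $r$. We call $u$ coercive if $u(x,t)\to\infty$ as $|x|\to\infty$, uniformly on $[0,T']$ for each $T'<T$.

\begin{thm}[Quasiconvexity preserving property]\label{thm:quasi}
Assume one of the following.
\begin{enumerate}
\item[(a)] $H$ satisfies {\rm(G1)--(G4)}.
\item[(b)] $H$ satisfies {\rm(G1)}, is independent of $x$, is concave in $A$, and for each $R$ has a modulus of continuity in $E\subset B_R$ that is uniform in the other variables.
\end{enumerate}
Let $u\in C(\R^n\times[0,T))$ be a coercive viscosity solution of \eqref{level}. If $u(\cdot,0)$ is quasiconvex, then $u(\cdot,t)$ is quasiconvex for all $t\in[0,T)$. In case {\rm(a)}, $u$ is the only continuous coercive solution with this initial value.
\end{thm}

For equations of the form \eqref{level} this answers both questions from \cite{KLM}. Monotonicity in the set, monotonicity in $u$ and the compact cutoff are all unnecessary. The form \eqref{level} includes both nonlocal models in \cite[Section 5]{KLM}.

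When the nonlocal term depends on $x$, convexity may well be lost. For convolutions the criterion becomes explicit.

\begin{thm}[Convolution velocities]\label{thm:kernel}
Let $J\in C^2(\R^n)$ and $G=(J*\one_E)(x)+G_0(t,\nu,A,E)$, where $G_0$ satisfies {\rm(G1)}, {\rm(G2)} and is concave in $A$. Then the statements of Theorem {\rm\ref{thm:main}} hold if and only if
\[
\widetilde J(z)=\int_0^1 s^{n-3}\big(J(sz)-J(0)\big)\,ds
\]
is concave in $\R^n$. If $J$ is bounded, this happens only when $J$ is constant.
\end{thm}

In particular, dislocation dynamics with a nonzero $C^2$ kernel that vanishes at infinity does not preserve convexity. This remains true if mean curvature is added, and also if $J\ge0$, when the flow is monotone.

Let us describe the proof. In the monotone case one shows that the convex envelope of a solution satisfies one half of the equation and applies the comparison principle, following Alvarez, Lasry and Lions \cite{ALL}. We replace the comparison principle for \eqref{front} by a quantitative estimate. Fix a small ball $B$ inside the moving set and consider the inclusion
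\[
(1-\delta(t))\conv C_t+\delta(t)B\subset O_t .
\]
It bounds the measure of $\conv C_t\setminus O_t$ by a multiple of $\delta(t)$, so it controls nonconvexity and fattening together. The nonlocal term can then be frozen with an error of order $\delta$, whatever its sign. Moving towards $B$ slows the left-hand side by an amount of order $\delta'$. Hence the inclusion persists with $\delta(t)=\delta_0e^{\Theta t}$, and we let $\delta_0\to0$. To reach the sharp condition (G4), we let the weights in the convex combination vary and split each point into many copies of small weight.

Several ingredients have precedents. The harmonic mean of Hessians is taken from \cite{ALL}, and Minkowski combinations of viscosity solutions are studied in \cite{ILS}. Dilations were used to exclude fattening and to prove uniqueness in \cite{So, BSS, BCCN, BLM}. For smooth local flows, the necessity of a concavity condition at degenerate curvatures was shown in \cite{AMZ}.

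Some cases remain open. We do not treat singular kernels, velocities of superlinear growth in $A$, or equations that are not of the form \eqref{level}, some of which are covered by \cite{KLM} in the monotone case. Theorem \ref{thm:quasi} does not assert that a continuous solution exists for all time; Example \ref{ex:shock} shows that this is false in general.

Section \ref{sec:pre} contains the definitions and the existence of weak solutions. Section \ref{sec:env} treats the convex envelope. Theorems \ref{thm:main} and \ref{thm:quasi} are proved in Sections \ref{sec:convex} and \ref{sec:quasi}. Section \ref{sec:app} contains the proof of Theorem \ref{thm:kernel} and examples.

\section{Preliminaries}\label{sec:pre}

In each argument all sets lie in some $B_R\times[0,R]$. We replace $x$ in $G$ by its projection onto $\ol B_R$, and $E$ by $E\cap B_R$. Then the constants in (G1)--(G3) are global, and $|G|\le\Lambda(1+|A|)$ for some $\Lambda$. Subsets of $\R^n\times[t_1,t_2)$ are called open or closed in the relative topology.

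\begin{defn}\label{def:sets}
Let $g=g(x,t,\nu,A)$ be a real function. A closed set $C\subset\R^n\times[t_1,t_2)$ satisfies $V\le g$ if the following holds whenever $\varphi\in C^2$ and $\varphi|_C$ has a local maximum at $(x,t)$ with $t>t_1$:
\[
V_\varphi\le g(x,t,\nu_\varphi,A_\varphi)\ \text{ if }\nabla\varphi\ne0,\qquad
\varphi_t\ge0\ \text{ if }\nabla\varphi=0\text{ and }\nabla^2\varphi=0 .
\]
An open set $O$ satisfies $V\ge g$ if the opposite inequalities hold at local minima, with $t>t_1$, of $\varphi$ restricted to the complement of $O$.
\end{defn}

\begin{defn}[Weak solutions]\label{def:weak}
A weak solution of \eqref{front} on $[t_0,T)$ is a pair of bounded sets $O\subset C\subset\R^n\times[t_0,T)$, with $O$ open and $C$ closed, such that for some $M\ge0$
\begin{align*}
&C\ \text{satisfies}\ V\le G(\cdot,C_t)+M\,m(C_t\setminus O_t),\\
&O\ \text{satisfies}\ V\ge G(\cdot,C_t)-M\,m(C_t\setminus O_t).
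\end{align*}
It starts from $K$ if $C_{t_0}=K$ and $O_{t_0}=\intr K$. Its extinction time $T_*$ is the first $t$ with $O_t=\emptyset$, or $T$ if there is none.
\end{defn}

By (G2), this allows the nonlocal term to be evaluated on any set between $O_t$ and $C_t$, in the spirit of \cite{BCLM1}.

We call $g(x,t,\nu,A)$ a \emph{local velocity} if it is continuous, nonincreasing in $A$, uniformly Lipschitz in $x$, and $|g|\le\Lambda(1+|A|)$ for some $\Lambda$. Its level set equation $w_t+|\nabla w|g(x,t,\nu_w,A_w)=0$ is covered by the classical theory \cite{GGIS, BSS, G}, from which we need three facts.
\begin{enumerate}
\item[(L1)] $C$ satisfies $V\le g$ if and only if $1-\one_C$ is a viscosity supersolution. Likewise $O$ satisfies $V\ge g$ if and only if $1-\one_O$ is a viscosity subsolution.
\item[(L2)] If bounded sets $C$ and $O$ satisfy $V\le g$ and $V\ge g$ respectively, and $C_{t_1}\subset O_{t_1}$, then $C_t\subset O_t$ for all $t\in[t_1,t_2)$.
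\item[(L3)] For continuous initial data that are constant outside a compact set there is a unique continuous solution $w$ with the same property. The sets $\{w\le0\}$ and $\{w<0\}$ satisfy $V\le g$ and $V\ge g$ respectively.
\end{enumerate}

Write $A=A^+-A^-$ for the decomposition into positive and negative parts. Every weak solution satisfies the hypothesis of the next lemma for a suitable $\Lambda$.

\begin{lem}[Barriers]\label{lem:bar}
Let bounded sets $C$ and $O$ satisfy $V\le\Lambda(1+\tr A^-)$ and $V\ge-\Lambda(1+\tr A^+)$ respectively, and let $t\ge s$.
\begin{enumerate}
\item[(i)] $C_t\subset\conv C_s+\Lambda(t-s)\ol B_1$. In particular $C_t$ is empty if $C_s$ is.
\item[(ii)] If $\ol B_r(x)\subset O_s$ with $r\le1$, then $x\in O_t$ as long as $t-s<r^2/(2n\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use (L2) to compare $C$ with every open ball that contains $C_s$ at time $s$ and whose radius grows at speed $\Lambda$. If $C_s$ is empty, compare with the empty set. For (ii), compare $O$ with the closed ball of center $x$ and radius $(r^2-2n\Lambda(t-s))^{1/2}$.
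\end{proof}

\begin{prop}[Existence]\label{prop:exist}
Assume {\rm(G1)} and {\rm(G2)}. For every convex body $K$ and $t_0\ge0$ there is a weak solution starting from $K$ on some interval $[t_0,T)$. Any $T$ is allowed for which $G(x,t,\nu,0,E)$ is bounded above over all $x,\nu,E$ and $t\le T$.
\end{prop}

\begin{proof}
Let $w_0$ be the signed distance to $\partial K$, negative in $K$ and truncated at $\pm1$. For $\tau>0$ put $w^\tau(\cdot,s)=w_0$ for $s\le t_0$. On successive intervals of length $\tau$, use (L3) to solve the level set equation with the local velocity
\[
g^\tau(x,t,\nu,A)=\frac1\tau\int_{t-2\tau}^{t-\tau}G\big(x,t,\nu,A,\{w^\tau(\cdot,s)\le0\}\big)\,ds .
\]
Comparison with an expanding ball keeps $\{w^\tau\le0\}$ inside $B_R$, either for a short time or, under the additional bound, up to time $T$ if $R$ is large.

Let $C$ be the set of limit points of $\{w^\tau\le0\}$ as $\tau\to0$, and let $O$ be the complement of the set of limit points of $\{w^\tau\ge0\}$. Lemma \ref{lem:bar} gives the initial condition. For $\tau$ small and $s$ close to $t$, the set $\{w^\tau(\cdot,s)\le0\}$ contains any given compact subset of $O_t$ and lies in any given neighborhood of $C_t$. Its distance from $C_t$ is therefore at most $m(C_t\setminus O_t)+o(1)$. Passing to the limit at strict extrema of test functions gives Definition \ref{def:weak} with $M=L$.
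\end{proof}

\section{The convex envelope}\label{sec:env}

We first extend (G4) to nonsmooth bodies. Let $K^\nu$ be the face of $K$ with outer normal $\nu$. A \emph{face configuration} of $K$ consists of a unit vector $\nu$, a subspace $W\ne\{0\}$ of $\nu^\perp$, and, for $j=1,\dots,k$:
\begin{itemize}
\item points $y_j\in K^\nu$ whose differences lie in $W$;
\item forms $B_j\ge0$ on $\nu^\perp$ with kernel exactly $W$;
\item weights $\lambda_j>0$ with sum $1$.
\end{itemize}
Its mean is
\[
y=\sum_j\lambda_jy_j,\qquad B(v)=\min\Big\{\sum_j\lambda_jB_j(v_j):\ \sum_j\lambda_jv_j=v\Big\}.
\]
Thus $B$ vanishes on $W$, and $B^{-1}=\sum_j\lambda_jB_j^{-1}$ on $W^\perp\cap\nu^\perp$.

\begin{lem}[Face inequality]\label{lem:face}
Assume {\rm(G1)} and {\rm(G4)}. For every face configuration of a convex body $K$,
\begin{equation}\label{face}
\sum_j\lambda_jG(y_j,t,\nu,B_j,K)\le G(y,t,\nu,B,K).
\end{equation}
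\end{lem}

\begin{proof}
The claim is the concavity of a function of $(y,B^{-1})$ on a convex set, so we may take $k=2$. We may also assume $y_1\ne y_2$. Otherwise pick $e\in W\setminus\{0\}$, replace $y_2$ by $y_1+\sigma e$ and $K$ by $\conv(K\cup\{y_1+\sigma e\})$, and let $\sigma\to0$ at the end.

Write $y_2=y_1+\ell e$ with $|e|=1$. Use coordinates $y_1+se+\xi+z\nu$, where $\xi\in\{e,\nu\}^\perp$. For $\eta>0$ define, on $\{e,\nu\}^\perp$,
\[
Q(s)=\Big(1-\frac s\ell\Big)(B_1+\eta I)^{-1}+\frac s\ell(B_2+\eta I)^{-1},\qquad
q(s,\xi)=\tfrac12\,Q(s)^{-1}\xi\cdot\xi .
\]
For small $\sigma>0$ the function $q$ is smooth for $-\sigma\le s\le\ell+\sigma$. It is convex there, because $(Q,\xi)\mapsto Q^{-1}\xi\cdot\xi$ is jointly convex for $Q>0$.

Let $K_\sigma$ be the convex hull of $K-\sigma\nu$ and the patch
\[
\{z=-q(s,\xi):\ -\sigma\le s\le\ell+\sigma,\ |\xi|\le\sigma\}.
\]
The tangent plane of the patch at $(s,\xi)$ lies above the patch. If $|\xi|$ is small it also lies above $K-\sigma\nu\subset\{z\le-\sigma\}$, since $q$ and $\nabla q$ are $O(|\xi|)$. Hence $\partial K_\sigma$ coincides with the patch near $[y_1,y_2]$. Its second fundamental form at $y_1+se$ is $0\oplus Q(s)^{-1}$. Apply (G4) to $K_\sigma$ at $s=0$, $\lambda_2\ell$ and $\ell$. Letting $\sigma\to0$ and then $\eta\to0$ gives \eqref{face}.
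\end{proof}

The next result is the main step. It involves only a local velocity.

\begin{prop}\label{prop:env}
Let $0<\rho\le1$. Let $g$ be a local velocity with Lipschitz constant $L$ in $x$ and modulus $\omega$ in $A$, which satisfies {\rm(G3)} for the radius $\rho/2$ with constant $N$. Let $C\subset B_R\times[t_1,t_2)$ be closed and satisfy $V\le g+\ep_1$, where $\ep_1\ge0$. Put $K_t=\conv C_t$. Assume that, for some $\ep_2\ge0$ and every $t$, we have $\ol B_{2\rho}(a)\subset K_t$ and
\begin{equation}\label{face2}
\sum_j\lambda_jg(y_j,t,\nu,B_j)\le g(y,t,\nu,B)+\ep_2
\end{equation}
for every face configuration of $K_t$. Let $\delta(t)\in(0,1/N]$ be smooth and nondecreasing. Then the closed set $D$ with slices
\[
D_t=(1-\delta(t))K_t+\delta(t)\ol B_\rho(a)
\]
satisfies $V\le g+\ep_1+\ep_2+(N+2RL)\delta-\rho\delta'$.
\end{prop}

\begin{proof}
Let $\varphi|_D$ have a local maximum, equal to $0$, at $(\hat x,\hat t)$. Write $\hat\delta=\delta(\hat t)$. We first assume $\nabla\varphi(\hat x,\hat t)\ne0$ and normalize so that $\nu=\nabla\varphi(\hat x,\hat t)$ is a unit vector. Let $X=A_\varphi(\hat x,\hat t)$. We omit the arguments $\hat t$ and $\nu$ of $g$.

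\smallskip
\emph{Step 1. Decomposition of the contact point.}
The vector $\nu$ is an outer normal of the convex set $D_{\hat t}$ at $\hat x$. Hence
\[
\hat x=(1-\hat\delta)y+\hat\delta y_0,\qquad y_0=a+\rho\nu,\qquad y=\sum_{j=1}^k\lambda_jy_j,
\]
where $y_j\in C_{\hat t}\cap K_{\hat t}^\nu$ and the $\lambda_j>0$ have sum $1$. Since $\ol B_{2\rho}(a)\subset K_{\hat t}$, we have $(y-y_0)\cdot\nu\ge\rho$.

Let $W\subset\nu^\perp$ be the span of the differences of $y_1,\dots,y_k$. For small $w\in W$ we have $\hat x+w\in D_{\hat t}$, so $X\le0$ on $W$. After subtracting an arbitrarily small multiple of $|x-\hat x|^2$ from $\varphi$, we may assume that $X$ is negative definite on $W$. For $v\in\nu^\perp$ let $Pv$ be the maximizer of $w\mapsto X(v+w)$ on $W$. The map $P$ is linear, and we extend it by $P\nu=0$. The form $X'(v)=X(v+Pv)$ satisfies
\begin{equation}\label{schur}
X'\ge X,\qquad X'(v+w)=X'(v)\quad\text{for }w\in W.
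\end{equation}

Fix $0<\eta\le1$. If $W=\{0\}$, take $k=1$. Otherwise repeat each $y_j$ many times and divide its weight among the copies, so that
\begin{equation}\label{small}
\lambda_j|X'|\le\eta\quad\text{for all }j=1,\dots,k.
\end{equation}
This changes neither $W$ nor $X'$. Put $m_0=\hat\delta$ and $m_j=(1-\hat\delta)\lambda_j$ for $j\ge1$.

\smallskip
\emph{Step 2. A test function with variable weights.}
Choose linear forms $\ell_1,\dots,\ell_k$ on $\R^n$ with
\[
\sum_j\ell_j=0,\qquad(1-\hat\delta)\sum_j\ell_j(v)\,y_j=Pv .
\]
For $(x_0,\dots,x_k,t)$ near $(y_0,\dots,y_k,\hat t)$ set $v_j=x_j-y_j$, $z=\sum_{j=0}^km_jv_j$ and
\[
Z=(1-\delta(t))\sum_{j=1}^k\big(\lambda_j+\ell_j(z)\big)x_j+\delta(t)x_0,\qquad\Phi=\varphi(Z,t).
\]
The weights $\lambda_j+\ell_j(z)$ are positive and have sum $1$. Therefore $Z\in D_t$ whenever $x_0\in\ol B_\rho(a)$ and $x_1,\dots,x_k\in C_t$. With $w_0=1-\one_{\ol B_\rho(a)}$ and $w_j=1-\one_C$ for $j\ge1$, it follows that $\sum_{j=0}^kw_j(x_j,t)-\Phi$ has a local minimum at the base point.

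At $t=\hat t$ we have
\[
Z=\hat x+z+Pz+(1-\hat\delta)\sum_{j\ge1}\ell_j(z)v_j .
\]
Consequently, at the base point,
\[
\nabla_{x_j}\Phi=m_j\nu,\qquad\Phi_t=\varphi_t+\delta'\,(y_0-y)\cdot\nu\le\varphi_t-\rho\delta',
\]
and the spatial Hessian of $\Phi$ on vectors $v_0,\dots,v_k\in\nu^\perp$ equals $X'(z)$.

We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. Its hypothesis on time derivatives holds by (L1) and because $w_0$ does not depend on $t$. For any $\ep>0$ it gives $(b_j,m_j\nu,Y_j)\in\ol P^{2,-}w_j(y_j,\hat t)$ with
\[
\sum_{j=0}^kb_j=\Phi_t,\qquad\operatorname{diag}(Y_0,\dots,Y_k)\ge\nabla^2\Phi-\ep(\nabla^2\Phi)^2 .
\]
Let $A_j$ be the restriction of $Y_j/m_j$ to $\nu^\perp$. For $\ep$ small we obtain
\begin{equation}\label{sums}
\sum_{j=0}^km_j(A_j+\eta I)(v_j)\ge X'\Big(\sum_{j=0}^km_jv_j\Big)\quad\text{for all }v_j\in\nu^\perp .
\end{equation}
The set $\ol B_\rho(a)$ is a stationary ball, so $b_0=0$ and $A_0\le I/\rho$. For $j\ge1$, the inequality for $C$ gives $-b_j\le m_j(g(y_j,A_j)+\ep_1)$. Hence
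\begin{equation}\label{speed}
V_\varphi=-\varphi_t\le(1-\hat\delta)\sum_{j=1}^k\lambda_jg(y_j,A_j)+\ep_1-\rho\delta'.
\end{equation}

\smallskip
\emph{Step 3. Reduction to a face configuration.}
We claim that there is a form $B$ on $\nu^\perp$ such that
\begin{gather}
\sum_{j=1}^k\lambda_jg(y_j,A_j)\le g(y,B)+\ep_2+\omega(3\eta),\label{B1}\\
X\big((1-\hat\delta)v+\hat\delta v_0\big)\le(1-\hat\delta)B(v)+\frac{2\hat\delta}\rho|v_0|^2\quad\text{for all }v,v_0\in\nu^\perp.\label{B2}
\end{gather}
If $W=\{0\}$, take $B=A_1+\eta I$ and use \eqref{sums}.

Suppose $W\ne\{0\}$. Using \eqref{sums} with a single nonzero $v_j$, and then \eqref{small}, we get $A_j+\eta I\ge m_jX'\ge-\eta I$. So $A_j+3\eta I$ is positive definite, and
\[
B_j(v)=\min_{w\in W}(A_j+3\eta I)(v+w)
\]
is a nonnegative form with kernel exactly $W$. We thus have a face configuration of $K_{\hat t}$; let $(y,B)$ be its mean. Since $B_j\le A_j+3\eta I$, we have $g(y_j,A_j)\le g(y_j,B_j)+\omega(3\eta)$, and \eqref{B1} follows from \eqref{face2}.

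By \eqref{schur}, the right-hand side of \eqref{sums} does not change when vectors of $W$ are added to the $v_j$. So \eqref{sums} remains true with $B_j$ in place of $A_j+\eta I$ for $j\ge1$. Minimize over $v_1,\dots,v_k$ subject to $\sum_j\lambda_jv_j=v$, and use $A_0+\eta I\le2I/\rho$ and $X'\ge X$. This gives \eqref{B2}.

\smallskip
\emph{Step 4. Conclusion.}
By \eqref{B2} and (G3), $(1-\hat\delta)g(y,B)\le g(y,X)+N\hat\delta$. Moreover $|\hat x-y|\le2R\hat\delta$. Together with \eqref{speed} and \eqref{B1} this yields
\[
V_\varphi\le g(\hat x,X)+\ep_1+\ep_2+(N+2RL)\hat\delta-\rho\delta'+\omega(3\eta),
\]
and we let $\eta\to0$.

Finally, suppose that $\nabla\varphi=0$ and $\nabla^2\varphi=0$ at $(\hat x,\hat t)$. Take any decomposition of $\hat x$ with $y_0\in\ol B_\rho(a)$ and $y_j\in C_{\hat t}$, and repeat Step 2 with $\ell_j=0$. The spatial gradient and Hessian of $\Phi$ vanish, and $\Phi_t=\varphi_t$. We obtain jets $(b_j,0,Y_j)$ with $Y_j\ge0$. By (L1) and ellipticity, $b_j\ge0$ for $j\ge1$, while $b_0=0$. Hence $\varphi_t\ge0$.
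\end{proof}

\section{Convexity preserving}\label{sec:convex}

We now return to the nonlocal equation. The following estimate does not require the initial set to be convex.

\begin{prop}[Growth of the convexity defect]\label{prop:defect}
Assume {\rm(G1)--(G4)}. Let $(O,C)$ be a weak solution contained in $B_R\times[0,R]$, and let $\ol B_{2\rho}(a)\subset O_t$ for $t\in[t_1,t_2)$, where $0<\rho\le1$. There is $\Theta$, depending only on $G,n,R,M$ and $\rho$, with the following property. Let $\delta(t)=\delta_0e^{\Theta(t-t_1)}$ with $\delta_0>0$ and $\delta(t_2)\le1/\Theta$. If
\begin{equation}\label{defect}
D_t:=(1-\delta(t))\conv C_t+\delta(t)\ol B_\rho(a)\subset O_t
\end{equation}
holds for $t=t_1$, then it holds for all $t\in[t_1,t_2)$.
\end{prop}

\begin{proof}
Let $N$ be the constant of (G3) for the radius $\rho/2$, and put $c=n2^nm(B_R)$. Choose $\Theta\ge N$ with
\begin{equation}\label{theta}
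\rho\Theta\ge(4L+2M)c+N+2RL .
\end{equation}
Let $\sigma=(\delta_0\rho)^2/(2n\Lambda)$, with $\Lambda$ as in Lemma \ref{lem:bar}. It suffices to show that \eqref{defect} at a time $s$ implies \eqref{defect} on $[s,s+\sigma)\cap[t_1,t_2)$.

Write $K=\conv C_s$, $\bar\delta=\delta(s)$ and $K[\theta]=a+\theta(K-a)$. Then $D_s=K[1-\bar\delta]+\bar\delta\rho\ol B_1$ and $K+\bar\delta\rho\ol B_1\subset K[1+\bar\delta]$. For $t$ in the interval above, Lemma \ref{lem:bar} gives
\[
K[1-\bar\delta]\subset O_t\subset C_t\subset\conv C_t\subset K[1+\bar\delta].
\]
So any two of the sets $K$, $O_t$, $C_t$ and $\conv C_t$ are at distance at most $c\bar\delta$.

Freeze the nonlocal term by setting $g=G(\cdot,K)$. By (G2), $C$ satisfies $V\le g+(L+M)c\bar\delta$, and $O$ satisfies $V\ge g-(L+M)c\bar\delta$. Lemma \ref{lem:face}, applied to $\conv C_t$, gives \eqref{face2} with $\ep_2=2Lc\bar\delta$. Since $\delta(t)\ge\bar\delta$, Proposition \ref{prop:env} and \eqref{theta} show that $D$ satisfies
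\[
V\le g+\big((3L+M)c+N+2RL-\rho\Theta\big)\delta(t)\le g-(L+M)c\bar\delta .
\]
Now (L2) gives $D_t\subset O_t$.
\end{proof}

For the necessity of (G4) we identify the initial velocity of a weak solution.

\begin{lem}\label{lem:initial}
Assume {\rm(G1)} and {\rm(G2)}. Let $(O,C)$ start from a convex body $K$ at time $t_0$, and let $\partial K$ be $C^2$ near $x_0\in\partial K$. Put $\nu=\nu_K(x_0)$ and $V_0=G(x_0,t_0,\nu,A_K(x_0),K)$. For every $\gamma>0$ and all $t>t_0$ close to $t_0$,
\[
x_0+(V_0-\gamma)(t-t_0)\nu\in O_t,\qquad x_0+(V_0+\gamma)(t-t_0)\nu\notin C_t .
\]
\end{lem}

\begin{proof}
Let $d$ be the signed distance to $\partial K$, negative in $K$. By Lemma \ref{lem:bar}, as $t\to t_0$ we have $d\le o(1)$ on $C_t$ and $d\ge-o(1)$ outside $O_t$. In particular $m(C_t\triangle K)$ and $m(C_t\setminus O_t)$ tend to $0$. Put
\[
\varphi=d(x)-\eta|x-x_0|^2-(V_0+\gamma/2)(t-t_0),\qquad Q=\ol B_r(x_0)\times[t_0,t_0+\tau).
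\]
Choose $\eta$, $r$ and $\tau$ small, in this order, so that
\[
V_\varphi>G(x,t,\nu_\varphi,A_\varphi,C_t)+M\,m(C_t\setminus O_t)\quad\text{in }Q,
\]
and so that $\varphi<0$ at the points of $C\cap Q$ with $|x-x_0|=r$. We also have $\varphi\le0$ on $C_{t_0}$.

If $\varphi$ were positive somewhere on $C\cap Q$, then for small $\ep>0$ the function $\varphi-\ep/(t_0+\tau-t)$ would attain its maximum over $C\cap Q$ in the interior of $Q$. This contradicts Definition \ref{def:weak}. So $\varphi\le0$ on $C\cap Q$. At $x_0+(V_0+\gamma)(t-t_0)\nu$ the value of $\varphi$ is $\gamma(t-t_0)/2+O((t-t_0)^2)>0$, which proves the second claim. The first follows in the same way from $d+\eta|x-x_0|^2-(V_0-\gamma/2)(t-t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
(i)$\Rightarrow$(ii). Call a time $t$ \emph{regular} if $C_t$ is a convex body and $O_t=\intr C_t$. We first observe the following.
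\begin{enumerate}
\item[$(*)$] If $t_1$ is regular and $\ol B_{2\rho}(a)\subset O_t$ for all $t\in[t_1,t_2]$, then every $t\in[t_1,t_2)$ is regular.
\end{enumerate}
Indeed, \eqref{defect} holds at $t_1$ for every $\delta_0\in(0,1)$. Letting $\delta_0\to0$ in Proposition \ref{prop:defect} gives $\intr(\conv C_t)\subset O_t\subset C_t$. Since $C_t$ is closed, $t$ is regular.

Now fix $\bar t<T_*$. The set $O$ is open and its slices are nonempty up to time $\bar t$. By compactness there are $\rho,\sigma>0$ such that, for each $s\in[t_0,\bar t]$, some ball $\ol B_{2\rho}(a)$ lies in $O_t$ for all $t\in[s,s+\sigma]$. Finitely many applications of $(*)$ show that $\bar t$ is regular.

(ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:exist}, since $T_*>t_0$.

(iii)$\Rightarrow$(i). Suppose that (G4) fails for $K$, $S$ and a time $t_0$. The normal $\nu$ is constant on $S$. Let $V_0(x)$ be the velocity in Lemma \ref{lem:initial}. There are $x_1,x_2\in S$, $\lambda\in(0,1)$ and $\gamma>0$ such that $x=\lambda x_1+(1-\lambda)x_2$ satisfies
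\[
\lambda V_0(x_1)+(1-\lambda)V_0(x_2)=V_0(x)+2\gamma .
\]
For any weak solution starting from $K$ and small $t-t_0>0$, both points $x_i+(V_0(x_i)-\gamma)(t-t_0)\nu$ belong to $O_t$. Their convex combination $x+(V_0(x)+\gamma)(t-t_0)\nu$ does not belong to $C_t$. So $C_t$ is not convex.

It remains to prove uniqueness. Let $(O,C)$ and $(O',C')$ start from the same convex body. By Definition \ref{def:sets} and (G2), the pair $(O\cap O',C\cup C')$ is again a weak solution, with a larger constant $M$. Let $\hat T$ be its extinction time. By (ii), $O_t=O'_t$ and $C_t=C'_t$ for $t<\hat T$.

Suppose that $\hat T<T$ and $x\in O_{\hat T}$. Then a fixed ball around $x$ lies in $O_t=O'_t$ for all $t<\hat T$ close to $\hat T$. Lemma \ref{lem:bar} gives $x\in O'_{\hat T}$, which contradicts the definition of $\hat T$. Hence $O_{\hat T}$ is empty, and by symmetry so is $O'_{\hat T}$.
\end{proof}

\section{Quasiconvexity preserving}\label{sec:quasi}

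Write \eqref{level} as $u_t+F(x,t,u,\nabla u,\nabla^2u,E)=0$. We use a weak notion of solution.

\begin{defn}
A continuous function $u$ is a viscosity solution of \eqref{level} if the following holds for $\varphi\in C^2$. At each local minimum $(x,t)$ of $u-\varphi$ with $t>0$,
\[
\varphi_t+F^*(x,t,u,\nabla\varphi,\nabla^2\varphi,E)\ge0
\]
for some measurable $E$ with $\{u(\cdot,t)<u(x,t)\}\subset E\subset\{u(\cdot,t)\le u(x,t)\}$. At each local maximum the opposite inequality holds with $F_*$, again for some such $E$.
\end{defn}

This includes the solutions of \cite{Sl, KLM}, where $E$ is one of the two extreme sets.

We first remove $\mu$. Let $\Psi_t$ be the flow of the equation $r'=-\mu(r)$. Each $\Psi_t$ is an increasing diffeomorphism of $\R$, and $\Psi$ is $C^2$ in $(t,r)$. The function $\Psi_t^{-1}(u(x,t))$ has the same family of sublevel sets as $u$. It solves \eqref{level} with $\mu=0$ and with $H(x,t,\Psi_t(r),\nu,A,E)$ in place of $H$. Assumptions (a) and (b) are unaffected. We therefore take $\mu=0$, and we work on an interval $[0,T')$ with $T'<T$.

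Let $\omega_1$ be the modulus of continuity of $H$ in $E$. In case (a), $\omega_1(s)=Ls$.

\begin{lem}\label{lem:levels}
Let $u$ be as in Theorem {\rm\ref{thm:quasi}} and let $r\in\R$. Put
\[
O=\{u<r\},\qquad C=\{u\le r\},\qquad e(t)=\omega_1\big(m(C_t\setminus O_t)\big),
\]
and let $G$ be $H$ with its third argument fixed at $r$. Then $C$ satisfies $V\le G(\cdot,C_t)+e(t)$, and $O$ satisfies $V\ge G(\cdot,C_t)-e(t)$.
\end{lem}

\begin{proof}
Let $\varphi|_C$ have a local maximum at $(\hat x,\hat t)$, which we may assume to be strict. Put $\psi_k(s)=1+\tanh(k(s-r)-\sqrt k)$. The lower half relaxed limit of $\psi_k(u)$ is $2(1-\one_C)$. Hence $\psi_k(u)-\varphi$ has local minima at points $(x_k,t_k)\to(\hat x,\hat t)$. For suitable constants $c_k$, the function $\psi_k^{-1}(\varphi+c_k)$ touches $u$ from below at $(x_k,t_k)$. Where $\nabla\varphi\ne0$, it has the same $V$, $\nu$ and $A$ as $\varphi$.

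If $\nabla\varphi(\hat x,\hat t)\ne0$, then $u(\hat x,\hat t)=r$, and
\[
V_\varphi\le H(x_k,t_k,u(x_k,t_k),\nu_\varphi,A_\varphi,E_k)\quad\text{at }(x_k,t_k).
\]
By continuity and coercivity of $u$, for large $k$ the set $E_k$ contains any given compact subset of $O_{\hat t}$ and lies in any given neighborhood of $C_{\hat t}$. So $\limsup_k m(E_k\triangle C_{\hat t})\le m(C_{\hat t}\setminus O_{\hat t})$, and the claim follows.

If $\nabla\varphi$ and $\nabla^2\varphi$ vanish at $(\hat x,\hat t)$, we use $-\varphi_t\le\Lambda(|\nabla\varphi|+|\nabla^2\varphi|)$ at $(x_k,t_k)$ and obtain $\varphi_t(\hat x,\hat t)\ge0$. The proof for $O$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:quasi}}]
For all but countably many $r$, the set $\{u(\cdot,0)=r\}$ is null in $\R^n$ and the set $\{u=r\}$ is null in $\R^{n+1}$. Fix such an $r$ and use the notation of Lemma \ref{lem:levels}. If $O_0$ is nonempty, it is an open convex subset of the compact convex set $C_0$ and has the same measure. So the time $0$ is regular. Let $T_*$ be the first time at which $O_t$ is empty, or $T'$ if there is none. We claim that every $t<T_*$ is regular.

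In case (a), $(O,C)$ is a weak solution by Lemma \ref{lem:levels}, and the claim follows from Theorem \ref{thm:main}.

In case (b) it suffices to verify $(*)$. Concavity in $A$ gives (G3), as explained in Section \ref{sec:g3}. It also gives \eqref{face2} with $\ep_2=0$ for every frozen velocity $g_s=G(\cdot,C_s)$, because $B\le\sum_j\lambda_jB_j$.

The function $e$ is bounded and vanishes almost everywhere. Fix $\eta>0$ and an open set $U\supset\{e>0\}$ of measure less than $\eta$. Since $C$ is closed and $O$ is open, each $s\in[t_1,t_2]$ has a relatively open interval $I_s$ around it on which
\[
C\text{ satisfies }V\le g_s+2e(s)+\eta,\qquad O\text{ satisfies }V\ge g_s-2e(s)-\eta .
\]
We may assume that $\ol B_{2\rho}(a)\subset O_t$ on $I_s$, and that $I_s\subset U$ if $e(s)>0$. Divide $[t_1,t_2]$ into finitely many closed intervals, each contained in some $I_s$. Let $\ep(t)$ be the step function equal to the corresponding value $2e(s)+\eta$. Then
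\[
\int_{t_1}^{t_2}\ep\,dt\le\eta\,(t_2-t_1+2\sup e).
\]

Define $\delta$ by $\rho\delta'=2\ep(t)+N\delta$ and $\delta(t_1)=\eta$. Then $\delta\to0$ uniformly as $\eta\to0$. On each interval of the partition, slightly extended to the right with the same value of $\ep$, Proposition \ref{prop:env} with $L=0$ shows that $D$ satisfies $V\le g_s-\ep$. By (L2), the inclusion \eqref{defect} passes from one interval to the next. Letting $\eta\to0$ proves $(*)$, and hence the claim.

If $T_*<T'$, then $\{u(\cdot,T_*)\le r'\}$ is empty for every $r'<r$. By Lemmas \ref{lem:levels} and \ref{lem:bar}(i), these sets stay empty. So $O_t$ is empty for $t\ge T_*$.

We have shown that $\{u(\cdot,t)<r\}$ is convex for all $t$ and a dense set of $r$. Every strict sublevel set is an increasing union of such sets, so $u(\cdot,t)$ is quasiconvex. In case (a), Theorem \ref{thm:main} shows that two solutions with the same initial value have the same sets $O_t$ for a dense set of $r$. They therefore coincide.
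\end{proof}

\section{Applications}\label{sec:app}

\subsection{The structure conditions}\label{sec:g3}

Taking $v=w$ in \eqref{mink} gives $X\le(1-\delta)A+\delta I/\rho$. Hence (G3) holds if $G$ is concave in $A$. It also holds if $G$ is the sum of a term independent of $A$ and a nonincreasing Lipschitz function of $A$ that is positively homogeneous of degree one.

For a third class, assume that $G$ is uniformly elliptic:
\[
\theta_1\tr Y\le G(A)-G(A+Y)\le\theta_2\tr Y\quad\text{for }Y\ge0,\qquad0<\theta_1\le\theta_2 .
\]
Inequality \eqref{mink} forces $1-\delta+\delta\rho\kappa>0$ for each eigenvalue $\kappa$ of $A$. It also gives $X\le A_\delta$, where $A_\delta$ has the same eigenvectors as $A$ and eigenvalues
\[
\kappa_\delta=\kappa-\frac{\delta\kappa(\rho\kappa-1)}{1-\delta+\delta\rho\kappa}.
\]
For small $\delta$ we have $\kappa_\delta\le\kappa+2\delta/\rho$ for all $\kappa$. We also have $\theta_1(\kappa-\kappa_\delta)\ge\theta_2\delta\kappa$ for all $\kappa$ above a constant depending on $\rho$ and $\theta_2/\theta_1$. Therefore
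\[
G(X)-G(A)\ge\theta_2\delta\tr A^+-N'\delta\ge-\delta G(A)-N\delta
\]
for suitable $N'$ and $N$, which is (G3).

Condition (G4) is also easy to check. In the plane $A_K=0$ on segments, so it only asks that $G(\cdot,t,\nu,0,K)$ be concave on the sides of $K$. In any dimension we have the following.

\begin{lem}\label{lem:split}
Let $G=h(x,t,\nu,E)+G_0(t,\nu,A,E)$ satisfy {\rm(G1)}, with $G_0$ concave in $A$. Then {\rm(G4)} holds if and only if $h(\cdot,t,\nu,K)$ is concave on $K^\nu$ for every convex body $K$, every $\nu$ and every $t$.
\end{lem}

\begin{proof}
Necessity is Lemma \ref{lem:face} with $W=\nu^\perp$ and $B_j=0$. For sufficiency, write $\partial K$ near $S$ as the graph of $-q$ over the supporting hyperplane, with $q$ convex. For $x\in S$ we have $A_K(x)(v)=\lim_{\ep\to0}2\ep^{-2}q(x+\ep v)$, which is convex in $x$. Since $G_0$ is concave and nonincreasing in $A$, the function $x\mapsto G_0(t,\nu,A_K(x),K)$ is concave on $S$.
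\end{proof}

\subsection{Flows depending on the volume}

Let $\gamma\in C^2(\R^n\setminus\{0\})$ be convex and positively homogeneous of degree one, and let $\alpha>0$ be continuous on the unit sphere. Let $Q\subset\R^n$ be any measurable set and $c\ge0$. Consider
\[
V=\alpha(\nu)\Big(\beta\big(m(Q\cap\Omega_t)\big)-c\tr\big(\nabla^2\gamma(\nu)A\big)\Big).
\]
If $\beta$ is locally Lipschitz, then (G1)--(G4) hold. Every convex body therefore has a unique weak evolution up to extinction, and this evolution is convex. It does not blow up if $\beta$ is bounded above, which includes the decreasing $\beta$ in \eqref{models}.

If $\beta$ is merely continuous, uniqueness can fail already for the ordinary differential equation satisfied by balls. Theorem \ref{thm:quasi}(b) still applies to the level set equation, with any admissible $\mu$ and with $Q=\R^n$ allowed.

\begin{ex}\label{ex:shock}
Continuous solutions of \eqref{level} may break down. Let $\beta$ be positive, Lipschitz and strictly decreasing, and consider
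\[
u_t+|\nabla u|\,\beta\big(m(\{u(\cdot,t)<u(x,t)\})\big)=0 .
\]
Choose continuous, coercive, quasiconvex initial data whose level sets at heights $0$ and $1$ are the spheres $\partial B_1((1-\eta)e_1)$ and $\partial B_2(0)$. By Lemma \ref{lem:levels} and Theorem \ref{thm:main}, the corresponding sublevel sets of a continuous coercive solution remain balls with the same centers. Their radii solve $\varrho'=\beta(m(B_\varrho))$. The inner ball grows faster, and for small $\eta$ the two spheres meet at a time of order $\eta$. No continuous coercive solution exists beyond that time, although each front continues uniquely as a convex weak solution of \eqref{front}.
\end{ex}

\subsection{Convolution velocities}

\begin{proof}[Proof of Theorem {\rm\ref{thm:kernel}}]
Conditions (G1)--(G3) hold. By Lemma \ref{lem:split} we must decide when $J*\one_K$ is concave on the faces of every convex body $K$. Note that
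\[
\nabla^2\widetilde J(z)=\int_0^1s^{n-1}\nabla^2J(sz)\,ds .
\]
For $x\in K$ let $\varrho(\theta)=\max\{s\ge0:x-s\theta\in K\}$. Polar coordinates give
\begin{equation}\label{polar}
\nabla^2(J*\one_K)(x)=\int_{|\theta|=1}\varrho(\theta)^n\,\nabla^2\widetilde J\big(\varrho(\theta)\theta\big)\,d\theta .
\end{equation}
So if $\widetilde J$ is concave, then $J*\one_K$ is concave on $K$.

Conversely, assume (G4). Fix $z\ne0$ and a vector $e$ not parallel to $z$. Choose $\nu\perp e$ with $\nu\cdot z>0$. For small $\ep>0$ the sector
\[
K_\ep=\big\{-s\theta:\ 0\le s\le|z|,\ |\theta|=1,\ |\theta-z/|z||\le\ep\big\}
\]
is a convex body contained in $\{y\cdot\nu\le0\}$. The segment $[-\sigma e,\sigma e]$ lies in a face of $K=\conv(K_\ep\cup\{\pm\sigma e\})$, so $\nabla^2(J*\one_K)(0)e\cdot e\le0$. Letting $\sigma\to0$ gives the same inequality for $K_\ep$. By \eqref{polar}, the average of $\nabla^2\widetilde J(|z|\theta)e\cdot e$ over the cap $|\theta-z/|z||\le\ep$ is nonpositive. Letting $\ep\to0$ gives $\nabla^2\widetilde J(z)e\cdot e\le0$. By continuity this holds for all $z$ and $e$, so $\widetilde J$ is concave.

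Finally, if $J$ is bounded, then $\widetilde J(z)=O(\log|z|)$ as $|z|\to\infty$. A concave function with such growth is constant, so $\widetilde J=\widetilde J(0)=0$. The identity
\[
J(z)-J(0)=(n-2)\widetilde J(z)+z\cdot\nabla\widetilde J(z)
\]
then shows that $J$ is constant.
\end{proof}

Every concave $C^2$ kernel satisfies the criterion, but concavity of $J$ is not necessary. In the plane, $J(z)=-|z|^2(1+|z|^2)^{-1/2}$ is strictly convex along rays for $|z|>\sqrt2$, while $\widetilde J(z)=1-(1+|z|^2)^{1/2}$ is concave. This kernel is nonpositive, so the flow is not monotone, and yet it preserves convexity.

\end{document}
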